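\documentclass[11pt,leqno,twoside]{amsart}
\usepackage[a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Bifurcation for the Hardy-Sobolev equation]{A short proof of global bifurcation for the Hardy-Sobolev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of D.~Bonheure, J.-B.~Casteras and F.~Gladiali, J. Differential Equations 296 (2021), on the branches of non-radial positive solutions of
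\[
-\Delta u-\frac{\gamma}{|x|^2}u=\frac{u^{p-1}}{|x|^s}\quad\text{in }\R^N\setminus\{0\},
\]
with $N\ge3$, $0\le s<2$ and $p=\frac{2(N-s)}{N-2}$. On the Emden-Fowler cylinder, compactness comes from one exponential barrier. All the cones that separate the branches are treated together, and the fixed point index in them is found by testing the linearized equation against one explicit function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge3$, $s\in[0,2)$, $\kappa=\frac{N-2}2$ and $p=\frac{2(N-s)}{N-2}$. For $\gamma<\kappa^2$, the Hardy-Sobolev inequality
\[
\int_{\R^N}|\nabla u|^2\,dx-\gamma\int_{\R^N}\frac{u^2}{|x|^2}\,dx\ge C\Big(\int_{\R^N}\frac{|u|^p}{|x|^s}\,dx\Big)^{2/p},\qquad u\in D^{1,2}(\R^N),
\]
is one form of the Caffarelli-Kohn-Nirenberg inequality \cite{CKN}. Its extremals, when they exist, are multiples of solutions of
\begin{equation}\label{problem}
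-\Delta u-\frac{\gamma}{|x|^2}u=\frac{u^{p-1}}{|x|^s},\quad u>0\quad\text{in }\R^N\setminus\{0\},\qquad u\in D^{1,2}(\R^N).
\end{equation}
The radial solutions are the dilations $u_{\gamma,\lambda}(x)=\lambda^\kappa u_\gamma(\lambda x)$, $\lambda>0$, of
\begin{equation}\label{radial}
u_\gamma(x)=\frac{[(N-s)(N-2)\nu^2]^{\frac{N-2}{2(2-s)}}\,|x|^{\kappa(\nu-1)}}{\big(1+|x|^{(2-s)\nu}\big)^{\frac{N-2}{2-s}}},\qquad \nu=\sqrt{1-\gamma/\kappa^2}.
\end{equation}

The existence of other solutions is governed by the values
\[
\gamma_j=\frac{(N-2)^2}4-\frac{j(N-2+j)(N-2)^2}{(2-s)(2N-2-s)},\qquad j\ge1,
\]
which are all negative, except that $\gamma_1=0$ when $s=0$. For $s=0$, Terracini \cite{T} found non-radial solutions when $\gamma$ is very negative. For $s>0$, Catrina and Wang \cite{CW} discovered that extremals can be non-radial, Felli and Schneider \cite{FS} showed that this happens for all $\gamma<\gamma_1$, and Dolbeault, Esteban and Loss \cite{DEL} proved that every solution is radial if $\gamma\ge\gamma_1$. Continua of non-radial solutions issuing from the points $(\gamma_j,u_{\gamma_j})$ were constructed by Dancer, Gladiali and Grossi \cite{DGG} for $s=0$. Bonheure, Casteras and Gladiali \cite{BCG} obtained them for all $s\in[0,2)$ and showed that some of them are unbounded and disjoint.

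The aim of this note is to prove, by a shorter route, the four theorems stated in the introduction of \cite{BCG}. The first one concerns the linearized operator
\[
L_{\gamma,\lambda}=-\Delta-\gamma|x|^{-2}-(p-1)|x|^{-s}u_{\gamma,\lambda}^{p-2}\quad\text{on }D^{1,2}(\R^N).
\]
We write $\cH_j$ for the space of spherical harmonics of degree $j$. Its dimension is $d_j=\frac{(N+2j-2)(N+j-3)!}{(N-2)!\,j!}$.

\begin{theorem}\label{thm:lin}
Let $\gamma<\kappa^2$ and $\lambda>0$.
\begin{enumerate}[(1)]
\item If $\gamma$ is none of the $\gamma_j$, then $\partial_\lambda u_{\gamma,\lambda}$ spans the kernel of $L_{\gamma,\lambda}$.
\item If $\gamma=\gamma_j$, the kernel has dimension $1+d_j$. It is spanned by $\partial_\lambda u_{\gamma,\lambda}$ and the functions $|x|^{\frac{2-s}2}u_{\gamma,\lambda}^{p/2}\,Y(x/|x|)$, $Y\in\cH_j$.
\item The Morse index of $u_{\gamma,\lambda}$ is the sum of the $d_j$ over the integers $j$ such that
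\[
0\le j<\frac{2-N}2+\frac12\sqrt{(N-s)^2-\frac{4\gamma}{(N-2)^2}(2-s)(2N-2-s)}.
\]
\end{enumerate}
\end{theorem}

Dilations are removed, as in \cite{MW,BCG}, by imposing Kelvin invariance. Let
\[
X=\big\{u\in D^{1,2}(\R^N)\cap L^\infty(\R^N):\ u(x)=|x|^{2-N}u(x/|x|^2)\big\},\qquad \|u\|_X=\max\{\|\nabla u\|_{L^2},\|u\|_{L^\infty}\}.
\]
For $K\subset X$, let $\Sigma(K)$ be the closure in $(-\infty,0]\times X$ of the set of pairs $(\gamma,u)$ where $u\in K$ is a non-radial solution of \eqref{problem}. We shall see that taking the closure adds no radial solutions other than the points $(\gamma_h,u_{\gamma_h})$. We say that \emph{a continuum bifurcates from $(\gamma_j,u_{\gamma_j})$ in $K$} if this point lies in $\Sigma(K)$ and its connected component, denoted $\cC_j(K)$, contains other points.

Let $X^1\subset X$ consist of the functions invariant under $O(N-1)$ acting on $(x_2,\dots,x_N)$. For $2\le k\le[N/2]$, let $X^k\subset X$ consist of those invariant under $O(k)\times O(N-k)$.

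\begin{theorem}\label{thm:bif}
Let $j\ge1$.
\begin{enumerate}[(i)]
\item A continuum bifurcates from $(\gamma_j,u_{\gamma_j})$ in $X^1$.
\item If $j$ is even, a continuum bifurcates from this point in each $X^k$, $1\le k\le[N/2]$, and no two of these $[N/2]$ continua share a non-radial solution.
\item Each of the continua in (i) and (ii) is unbounded or contains a point $(\gamma_h,u_{\gamma_h})$ with $h\ne j$.
\end{enumerate}
\end{theorem}

Monotonicity in an angle yields unbounded continua. A function $v\in X^1$ depends only on $|x|$ and $\theta=\arccos(x_1/|x|)$, and we set
\begin{align*}
\K^1_\pm&=\{v\in X^1:\ \pm v\text{ is non-decreasing in }\theta\in[0,\pi]\},\\
\K^2_\pm&=\{v\in X^1:\ v\text{ is even in }x_1,\ \pm v\text{ is non-decreasing in }\theta\in[0,\pi/2]\}.
\end{align*}

\begin{theorem}\label{thm:sep}
For $j=1,2$, an unbounded continuum bifurcates from $(\gamma_j,u_{\gamma_j})$ in each of $\K^j_+$ and $\K^j_-$. These two continua meet only at that point, and $\cC_1(\K^1_\pm)\cap\cC_2(\K^2_\pm)=\emptyset$ for every choice of the signs.
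\end{theorem}

Finally, write $(x_1,x_2)=(\rho\cos\psi,\rho\sin\psi)$ and set, for $j\ge1$,
\[
\tilde\K^j_\pm=\{v\in X:\ v\text{ is even and $\tfrac{2\pi}j$-periodic in }\psi,\ \pm v\text{ is non-decreasing in }\psi\in[0,\pi/j]\}.
\]

\begin{theorem}\label{thm:other}
For every $j\ge1$, an unbounded continuum bifurcates from $(\gamma_j,u_{\gamma_j})$ in each of $\tilde\K^j_+$ and $\tilde\K^j_-$. If $j\ne k$, then for every choice of the signs the solutions common to $\cC_j(\tilde\K^j_\pm)$ and $\cC_k(\tilde\K^k_\pm)$ are independent of $\psi$.
\end{theorem}

\begin{remark}
Two points differ from the wording of the arXiv version of \cite{BCG}. There, the monotonicity in $\tilde\K^j_\pm$ is written over a full period, which would leave only functions independent of $\psi$. The correct interval is $[0,\pi/j]$, as in \cite{D2}. Also, unboundedness in Theorem \ref{thm:bif} is stated there in $(-\infty,0)\times X$. We prove that all the above continua lie in that set unless $(s,j)=(0,1)$. In this last case they necessarily lie in $\{0\}\times X$.
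\end{remark}

The proofs in \cite{BCG} are carried out in $\R^N$. They use an ODE in fractional dimension, a singular eigenvalue problem, asymptotic estimates for $-\Delta-\gamma|x|^{-2}$, a cut-off argument for angular derivatives, Dancer's index formula \cite{D1} and the rigidity theorem of \cite{DEL}. We need none of these. Besides standard linear theory, we quote only the basic properties of the fixed point index, Whyburn's separation lemma, and the classical description of the solutions for $\gamma=0$.

Several ingredients are borrowed. The passage to the cylinder is that of \cite{CW}. The spectral computation behind Theorem \ref{thm:lin} is essentially known, see \cite{FS} and \cite[Section 2]{DEL}, and weighted sup norms appear in \cite{DGG}. Counting index jumps along a bounded continuum goes back to Rabinowitz \cite{R} and was used in cones by Gladiali \cite{G}. The cones themselves are due to Dancer \cite{D2} and Gladiali \cite{G}, and the values of the index in Lemma \ref{lem:index} are those predicted by \cite{D1}; compare \cite[Proposition 3.2]{G}. Recently, Le \cite{L} has also worked with angular monotonicity on the cylinder, and has obtained solutions for each fixed parameter by minimization. What we add is the reduction of all the cones to one family, their invariance by finite differences, the direct computation of the index, and the treatment of the endpoint $\gamma=0$.

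Section \ref{se:2} contains the proof of Theorem \ref{thm:lin}, Section \ref{se:3} that of Theorem \ref{thm:bif}, and Section \ref{se:4} that of Theorems \ref{thm:sep} and \ref{thm:other}. The one linear estimate we need is in Appendix \ref{se:A}.

\subsection{Notations}
\begin{itemize}
\item $\M=\R\times S^{N-1}$, with points $(t,\omega)$. Integrals without a domain are over $\M$, and $H^1=H^1(\M)$.
\item $\La=\kappa^2-\gamma$ and $R_\La=(-\Delta_\M+\La)^{-1}$.
\item $\mu_j=j(N-2+j)$ and $\La_j=\frac{4\mu_j}{p^2-4}$ for $j\ge0$. For $j\ge1$ we have $\La_j=\kappa^2-\gamma_j$.
\item For $\beta>0$, $E_\beta$ is the Banach space of continuous functions on $\M$, even in $t$, with finite norm $\|w\|_\beta=\sup e^{\beta|t|}|w|$.
\end{itemize}

\section{Radial solutions on the cylinder}\label{se:2}

Put $x=e^t\omega$ and $u(x)=e^{-\kappa t}w(t,\omega)$. Then $\int_{\R^N}|\nabla u|^2dx=\int(|\nabla w|^2+\kappa^2w^2)$ for $u\in C_c^\infty(\R^N\setminus\{0\})$. By density, $u\mapsto w$ is an isomorphism of $D^{1,2}(\R^N)$ onto $H^1$. It turns \eqref{problem} into
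\begin{equation}\label{cyl}
-\Delta w+\La w=w^{p-1},\quad w>0\quad\text{on }\M,\qquad w\in H^1.
\end{equation}
Dilations become translations in $t$, and the Kelvin transform becomes $t\mapsto-t$. From now on we identify $u$ with $w$ and $\gamma$ with $\La$. Thus $X$ is the space of $w\in H^1$ that are even in $t$ and such that $e^{\kappa|t|}w$ is bounded, and $\|u\|_{L^\infty}=\|e^{\kappa|t|}w\|_{L^\infty}$.

A solution of \eqref{cyl} independent of $\omega$ satisfies
\begin{equation}\label{energy}
(w')^2=\La w^2-\tfrac2p\,w^p.
\end{equation}
It is therefore a translate of the even function
\[
W(t)=W_\La(t)=\Big(\frac{p\La}2\Big)^{\frac1{p-2}}\Big(\cosh\frac{(p-2)\sqrt\La\,t}2\Big)^{-\frac2{p-2}},
\]
which is \eqref{radial} in the new variables. For $\gamma=0$ all the solutions are known.

\begin{proposition}[\cite{CC} for $s>0$, \cite{CGS} for $s=0$]\label{prop:zero}
Let $u$ solve \eqref{problem} with $\gamma=0$. If $s>0$, then $u$ is radial. If $s=0$, then $u=[N(N-2)]^{\kappa/2}\lambda^\kappa(\lambda^2+|x-\xi|^2)^{-\kappa}$ for some $\lambda>0$ and $\xi\in\R^N$.
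\end{proposition}

In the second case, Kelvin invariance means $\lambda^2+|\xi|^2=1$. So the Kelvin invariant solutions for $s=\gamma=0$ are
\begin{equation}\label{bubble}
U_\xi(x)=\frac{[N(N-2)(1-|\xi|^2)]^{\kappa/2}}{(1-2\xi\cdot x+|x|^2)^\kappa},\qquad|\xi|<1,
\end{equation}
and $U_0=u_0$.

\subsection{Degeneracy and Morse index}
Let $a=(p-1)W^{p-2}$. The linearization of \eqref{cyl} at $W$ is
\[
L=-\Delta+\La-a=H-\Delta_{S^{N-1}},\qquad H=-\partial_t^2+\La-a(t).
\]
From \eqref{cyl} and \eqref{energy} we get $HW'=0$ and $HW^{p/2}=-\frac{p^2-4}4\La\,W^{p/2}$. Hence
\begin{equation}\label{eigen}
L(W^{p/2}Y)=\frac{p^2-4}4\,(\La_j-\La)\,W^{p/2}Y\qquad\text{for }Y\in\cH_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
By translation in $t$ we may take $\lambda=1$. The essential spectrum of $H$ on $L^2(\R)$ is $[\La,\infty)$. The function $W^{p/2}$ has no zero and $W'$ has exactly one. By Sturm's oscillation theorem they span the first two eigenspaces of $H$, and the rest of its spectrum is positive. Expanding in spherical harmonics, we see that the non-positive spectral subspace of $L$ is spanned by $W'$ and by the eigenfunctions \eqref{eigen} with $\La_j\le\La$. So the kernel is $\R W'$, enlarged by $W^{p/2}\cH_j$ when $\La=\La_j$, and the Morse index is $\sum_{\La_j<\La}d_j$. Returning to $\R^N$ gives (1) and (2). Solving the quadratic inequality $\La_j<\La$ for $j$ gives (3).
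\end{proof}

\section{Bifurcation in symmetry classes}\label{se:3}

It is convenient to work with a norm slightly weaker than that of $X$. Fix $\delta$ with
\[
\delta<\kappa<(p-1)\delta,
\]
and let $E=E_\delta$ and $\|\cdot\|=\|\cdot\|_\delta$. For $\La\ge\kappa^2$ and $w\in E$, define
\[
T(\La,w)=R_\La(w_+^{p-1}),\qquad w_+=\max\{w,0\}.
\]

\begin{lemma}\label{lem:T}
\begin{enumerate}[(i)]
\item $T:[\kappa^2,\infty)\times E\to E$ is completely continuous and of class $C^1$ in $w$, and $\|T(\La,w)\|\le C\|w\|^{p-1}$.
\item $T$ is continuous from $(\kappa^2,\infty)\times E$ to $X$. If $\La>\kappa^2$, then $T(\La,w)$ and its gradient are $O(e^{-\beta|t|})$ for some $\beta>\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $w\mapsto w_+^{p-1}$ is $C^1$ from $E$ to $E_{(p-1)\delta}$, and $\|w_+^{p-1}\|_{(p-1)\delta}\le\|w\|^{p-1}$. Apply Lemma \ref{lem:A}, with $\delta<\beta<\kappa$ for (i) and with $\kappa<\beta<\min\{\sqrt\La,(p-1)\delta\}$ for (ii).
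\end{proof}

By the maximum principle, the nonzero fixed points of $T(\La,\cdot)$ solve \eqref{cyl}, and by (i) they stay away from $0$. The only radial one is $W_\La$. Conversely, every solution in $X$ is continuous on $\M$ and is a fixed point, and convergence in $X$ of solutions implies convergence in $E$. By (ii), for $\La>\kappa^2$ the nonzero fixed points are exactly the solutions in $X$, and $\R\times E$ and $\R\times X$ induce the same topology on them.

Let $(\La_n,w_n)$ and $(\La_n,\tilde w_n)$ be bounded sequences of nonzero fixed points with $w_n\ne\tilde w_n$. By the mean value theorem, $z_n=(w_n-\tilde w_n)/\|w_n-\tilde w_n\|$ satisfies
\begin{equation}\label{diff}
z_n=R_{\La_n}(a_nz_n),\qquad 0\le a_n\le Ce^{-(p-2)\delta|t|}.
\end{equation}

\begin{lemma}\label{lem:limit}
If $\La_n\to\La$ and both $w_n$ and $\tilde w_n$ tend to $W_\La$ in $E$, then $\La=\La_j$ for some $j\ge1$, and a subsequence of $z_n$ converges in $E$ to $W^{p/2}Y$ with $0\ne Y\in\cH_j$.
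\end{lemma}

\begin{proof}
The sequence $a_nz_n$ is bounded in $E_{(p-1)\delta}$. By Lemma \ref{lem:A}, a subsequence of $z_n$ converges in $E$ to some $z\ne0$. Since $a_n\to a$ uniformly, $Lz=0$. As $z$ is even in $t$ and $W'$ is odd, the claim follows from the description of the kernel of $L$.
\end{proof}

Taking $\tilde w_n=W_{\La_n}$, we see that non-radial solutions can approach the radial curve only at the points $P_h=(\La_h,W_{\La_h})$, $h\ge1$. We next show that they cannot approach the endpoint $\gamma=0$ from the left.

\begin{lemma}\label{lem:end}
If $(\La_n,w_n)$ are non-radial fixed points with $\La_n>\kappa^2$ and $\La_n\to\kappa^2$, then $\|w_n\|\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $w_n$ converges in $E$ to a solution $w$ with $\gamma=0$. By Proposition \ref{prop:zero}, either $w=W_{\kappa^2}$, or $s=0$ and $w=U_\xi$ with $\xi\ne0$. In the first case Lemma \ref{lem:limit} gives $\kappa^2=\La_j$, which forces $s=0$ and $j=1$. This proves the lemma for $s>0$.

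Let $s=0$, and let $\sigma$ be the reflection $x_1\mapsto-x_1$. We may assume that $w_n\ne\tilde w_n:=w_n\circ\sigma$ for all large $n$. In the first case this is achieved by rotating each $w_n$. In the second case, we rotate $\xi$ onto the $x_1$-axis. A subsequence of $z_n$ then converges to a function $z\ne0$ which is odd in $\omega_1$. It is a multiple of $W^{p/2}\omega_1$ in the first case, by Lemma \ref{lem:limit}, and of $w-w\circ\sigma$ in the second. In both cases, after exchanging $w_n$ and $\tilde w_n$ if necessary, $z>0$ on $\{\omega_1>0\}$.

Let $\Omega_n=\{\omega_1>0,\ z_n<0\}$. Testing \eqref{diff} with $\zeta_n=z_n\mathbf 1_{\Omega_n}\in H^1$ and using the H\"older and Sobolev inequalities, we find
\[
\|\zeta_n\|_{H^1}^2\le C\int a_n\zeta_n^2\le C\|a_n\|_{L^{N/2}(\Omega_n)}\|\zeta_n\|_{H^1}^2.
\]
Since $\mathbf 1_{\Omega_n}\to0$ pointwise, $\|a_n\|_{L^{N/2}(\Omega_n)}\to0$ by dominated convergence. So for large $n$ we have $\zeta_n=0$, that is, $w_n\ge w_n\circ\sigma$ on $\{\omega_1>0\}$. As $w_n\ne w_n\circ\sigma$, the corresponding solution $u_n$ of \eqref{problem} satisfies
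\begin{equation}\label{moment}
\int_{\R^N}\frac{x_1}{|x|^4}\,u_n^2\,dx=\int e^{-t}\omega_1w_n^2>0.
\end{equation}
The integral converges, because Lemma \ref{lem:T}(ii) applies with some $\beta>\kappa\ge\frac12$.

Now multiply \eqref{problem} by $\partial_{x_1}u_n$ and integrate over an annulus, as in the Kazdan-Warner identity \cite{KW}. Since $s=0$, only the Hardy term leaves an interior contribution. The boundary terms on $\{|x|=e^t\}$ are $O(e^{-t-2\beta|t|})$ and vanish as $t\to\pm\infty$. We obtain $(\kappa^2-\La_n)\int_{\R^N}x_1|x|^{-4}u_n^2\,dx=0$, which contradicts \eqref{moment}.
\end{proof}

We recall the properties of the fixed point index, see \cite[Section 11]{A}. Let $K\subset E$ be closed and convex, let $F:K\to K$ be completely continuous, and let $S$ be a compact, relatively open subset of the set of its fixed points. The integer $\ind_K(F,S)$ is additive in $S$ and vanishes for $S=\emptyset$. It is the Leray-Schauder index when $K$ is a linear subspace. It does not change if $K$ is replaced by a closed convex subset containing $F(K)$. Finally, let $F(\tau,\cdot)$ be a completely continuous homotopy over a compact interval, and let $S$ be compact and relatively open in $\{(\tau,v):v=F(\tau,v)\}$. Then the index of the slice $S_\tau$ is independent of $\tau$.

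Call $K\subset E$ \emph{admissible} if it is a closed convex cone which contains all the radial functions of $E$ and is preserved by every $T(\La,\cdot)$. Linear subspaces are allowed. For $\La>\kappa^2$ different from all the $\La_h$, set
\[
i(\La)=\ind_K(T(\La,\cdot),W_\La),\qquad Av=R_\La(av).
\]
Since $K\pm W=K$, the map $v\mapsto T(\La,W+v)-W$ preserves $K$, and so does its derivative $A$ at $0$. The operator $A$ is compact and $I-A$ is injective on $E$, so $\|v-Av\|\ge c\|v\|$. The linear homotopy between these two maps therefore has no nonzero fixed point near $0$, and
\begin{equation}\label{linear}
i(\La)=\ind_K(A,0).
\end{equation}
By Lemma \ref{lem:limit} and homotopy invariance, $i$ is locally constant. For $\La_h>\kappa^2$, we denote its jump at $\La_h$ by $J_h=i(\La_h+)-i(\La_h-)$.

\begin{proposition}\label{prop:sum}
Let $K$ be admissible, $\La_j>\kappa^2$ and $J_j\ne0$. Then a continuum $\cC$ bifurcates from $(\gamma_j,u_{\gamma_j})$ in $K\cap X$, and it lies in $(-\infty,0)\times X$. If $\cC$ is bounded, then
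\begin{equation}\label{sum}
\sum_{h:\,P_h\in\cC}J_h=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cS\subset(\kappa^2,\infty)\times K$ consist of the non-radial fixed points and of the points $P_h$ with $\La_h>\kappa^2$. By Lemmas \ref{lem:T}--\ref{lem:end}, the closed bounded subsets of $\cS$ are compact. Let $\cC$ be the component of $P_j$ in $\cS$, and suppose that it is bounded in $\R\times E$. By Whyburn's lemma (see \cite[Lemma 1.1]{R}), a compact component of a locally compact metric space has arbitrarily small compact open neighbourhoods. Choose such a neighbourhood $\cS'$ of $\cC$ in $\cS$, containing no $P_h$ other than those in $\cC$.

Away from the finitely many $\La_h$ with $P_h\in\cC$, the set $\cS'$ does not meet the radial curve. There, $d(\La)=\ind_K(T(\La,\cdot),\cS'_\La)$ is defined and locally constant. Over a small interval around one of these $\La_h$, the union of $\cS'$ and the radial curve is compact and relatively open in the set of fixed points. Hence $d+i$ takes the same value on both sides of $\La_h$, that is, $d$ jumps by $-J_h$. Since $d=0$ near $\kappa^2$ and for large $\La$, we get \eqref{sum}.

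As $J_j\ne0$, it follows that $\cC\ne\{P_j\}$. So no point of $\cC$ is isolated in $\cS$, and $\cC$ is a component of the closure in $\cS$ of the non-radial fixed points. This closure is $\Sigma(K\cap X)\cap\{\gamma<0\}$, with the same topology, and by Lemma \ref{lem:end} it is open and closed in $\Sigma(K\cap X)$. Thus $\cC=\cC_j(K\cap X)$. Finally, if $\cC$ is bounded in $\R\times X$, it is bounded in $\R\times E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bif}]
If $(s,j)=(0,1)$, the functions \eqref{bubble} with $\xi=(\tau,0,\dots,0)$, $|\tau|<1$, form a continuous curve in $X^1$ through $u_0$. It is unbounded because $\|U_\xi\|_{L^\infty}\to\infty$ as $|\xi|\to1$.

In all other cases $\La_j>\kappa^2$. Let $G$ be the group defining $X^k$, and let $K$ be the subspace of $G$-invariant functions in $E$. It is admissible. By \eqref{linear} and the Leray-Schauder formula, $i(\La)=(-1)^m$, where $m$ counts the eigenvalues of $A$ in $(1,\infty)$ with algebraic multiplicity.

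We may count these eigenvalues in the space of $G$-invariant functions of $H^1$ that are even in $t$. Indeed, $A$ maps $E$ into $H^1$. On $H^1$ it is compact and self-adjoint for the scalar product $\int(\nabla v\cdot\nabla z+\La vz)$. Its eigenspace for an eigenvalue $\ell>1$ is spanned by products $f(t)Y(\omega)$ with $Y\in\cH_h$ and $f''=(\La+\mu_h-a/\ell)f$. The coefficient exceeds $\delta^2$ for large $|t|$, so $f=O(e^{-\delta|t|})$ and the even eigenfunctions belong to $E$. By the min-max principle, $m$ is then the Morse index of $W$ in this class, and \eqref{eigen} gives
\[
m=\sum_{\La_h<\La}\dim\cH_h^G,
\]
where $\cH_h^G$ is the space of $G$-invariant elements of $\cH_h$.

Now $\cH_j^G$ is isomorphic to the space of $G$-invariant homogeneous polynomials of degree $j$ modulo $|x|^2$. This quotient is the line spanned by $x_1^j$ if $k=1$, and by $(x_1^2+\dots+x_k^2)^{j/2}$ if $k\ge2$ and $j$ is even. Hence $J_j=\pm2$, and Proposition \ref{prop:sum} gives the continua and the alternative (iii).

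It remains to check that $X^k\cap X^l$ contains only radial functions if $k<l$. A rotation of the last $N-k$ variables moves any point $x$ into the span of the first $l$ coordinate axes. A rotation of the first $l$ variables then moves it to $(|x|,0,\dots,0)$.
\end{proof}

\section{Unboundedness and separation of the branches}\label{se:4}

We keep the notation $X^1$, $\K^j_\pm$, $\tilde\K^j_\pm$ for the subsets of $E$ defined by the same symmetries and monotonicities, with $\rho,\psi,\theta$ now referring to $\omega$. A function in $X^1$ depends only on $t$ and $\omega_1=\cos\theta=\rho\cos\psi$. Therefore
\begin{equation}\label{same}
\K^j_\pm=\tilde\K^j_\pm\cap X^1\qquad\text{for }j=1,2,
\end{equation}
and the two families of cones can be treated together. Throughout this section $K$ is $\tilde\K^j_\pm$, or $\K^j_\pm$ with $j\le2$.

\begin{lemma}\label{lem:inv}
$K$ is admissible.
\end{lemma}

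\begin{proof}
Clearly $K$ is a closed convex cone containing the radial functions, and $w\mapsto w_+^{p-1}$ preserves it. Since $R_\La$ is linear and commutes with $O(N)$, by \eqref{same} we need only show that it preserves $\tilde\K^j_+$.

Let $\Omega=\{\rho>0,\ 0<\psi<\pi/j\}\subset\M$. For $\eta\in[0,\pi/j]$, put $D_\eta v=v(\psi+\eta)-v(\psi-\eta)$, the other variables being fixed. Suppose that $v$ is even and $2\pi/j$-periodic in $\psi$. Then $D_\eta v=0$ on $\partial\Omega$, and for $\psi\in[0,\pi/j]$,
\[
D_\eta v=v(\psi_2)-v(\psi_1),\qquad\psi_1=|\psi-\eta|,\quad\psi_2=\min\{\psi+\eta,\ \tfrac{2\pi}j-\psi-\eta\}.
\]
The pairs so obtained are exactly those with $0\le\psi_1\le\psi_2\le\pi/j$. Hence $v\in\tilde\K^j_+$ if and only if $D_\eta v\ge0$ in $\Omega$ for all $\eta$. If $f\in\tilde\K^j_+$ and $v=R_\La f$, then $(-\Delta+\La)D_\eta v=D_\eta f\ge0$ in $\Omega$, and the maximum principle gives $D_\eta v\ge0$ in $\Omega$.
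\end{proof}

The subspace $K_0=K\cap(-K)$ consists of the functions independent of $\psi$ if $K=\tilde\K^j_\pm$, and of the radial functions if $K=\K^j_\pm$. Averaging over $\psi$, respectively over $S^{N-1}$, defines a bounded projection $\Pi$ onto $K_0$. Our test function is
\[
\phi=\mp W^{p/2}\operatorname{Re}(\omega_1+\mathrm{i}\omega_2)^j=\mp W^{p/2}\rho^j\cos j\psi\ \in W^{p/2}\cH_j.
\]
It satisfies
\begin{equation}\label{sign}
\int\phi\,v\ge0\quad\text{for all }v\in K,\text{ with equality if and only if }v\in K_0.
\end{equation}
Indeed, with the other variables fixed,
\[
\int_0^{2\pi}\mp\cos(j\psi)\,v\,d\psi=2j\int_0^{\pi/j}\mp\cos(j\psi)\Big(v(\psi)-v\big(\tfrac\pi{2j}\big)\Big)d\psi.
\]
The last integrand is nonnegative, and it vanishes identically only if $v$ is constant in $\psi$.

\begin{lemma}\label{lem:index}
Let $\La>\kappa^2$ be different from all the $\La_h$. Then $i(\La)=0$ if $\La>\La_j$, and $i(\La)=\pm1$ if $\La<\La_j$.
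\end{lemma}

\begin{proof}
We use \eqref{linear}. By \eqref{eigen}, $L\phi=c\phi$, where $c$ has the sign of $\La_j-\La$. Recall that $L$ is injective on functions even in $t$.

Let $c<0$. Pick $f\in K\setminus K_0$, for instance $f=\phi$ in $\tilde\K^j_\pm$ and $f=\mp W\omega_1^j$ in $\K^j_\pm$. Suppose that $v\in K$ and $v=Av+\tau R_\La f$ with $\tau\in[0,1]$. Then $Lv=\tau f$, and testing with $\phi$ gives
\[
0\ge c\int\phi\,v=\tau\int\phi f.
\]
By \eqref{sign}, $\tau=0$, and then $v=0$. This homotopy has no fixed point at $\tau=1$, so $\ind_K(A,0)=0$.

Let $c>0$. Suppose that $v\in K$ and $v=A((1-\tau)v+\tau\Pi v)$ with $\tau\in[0,1]$. Then $Lv=\tau a(\Pi v-v)$. Since $av\in K$ and $a\Pi v\in K_0$, testing with $\phi$ gives
\[
c\int\phi\,v=-\tau\int\phi\,av\le0.
\]
By \eqref{sign}, $v\in K_0$. Then $Lv=0$, and $v=0$. Hence $\ind_K(A,0)=\ind_K(A\Pi,0)$. The map $A\Pi$ takes its values in the subspace $K_0$ and equals $A$ there. So this index is the Leray-Schauder index of the invertible operator $I-A$ on $K_0$, which is $\pm1$.
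\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sep} and \ref{thm:other}]
If $(s,j)=(0,1)$, the function \eqref{bubble} with $\xi=(\tau,0,\dots,0)$ lies in $\K^1_-\subset\tilde\K^1_-$ for $0\le\tau<1$, and in $\K^1_+\subset\tilde\K^1_+$ for $-1<\tau\le0$. Each of these two curves starts at $u_0$ and is unbounded. In all other cases $\La_j>\kappa^2$, and Lemma \ref{lem:index} shows that $J_j$ is odd while every other $J_h$ is even. Then \eqref{sum} is impossible, and Proposition \ref{prop:sum} gives an unbounded continuum in $K$.

Let $j<k$. A function that is $2\pi/k$-periodic in $\psi$ is orthogonal to $\cos j\psi$. If it also belongs to $\tilde\K^j_\pm$, it is independent of $\psi$ by \eqref{sign}. This completes the proof of Theorem \ref{thm:other}.

It also shows, by \eqref{same}, that any two of the four cones $\K^1_\pm$, $\K^2_\pm$ have only radial functions in common. To finish the proof of Theorem \ref{thm:sep}, we check that $P_j$ is the only possible radial point of $\Sigma(\K^j_\pm)$. Suppose that non-radial solutions $w_n\in\K^j_\pm$ converge to a radial one, and apply Lemma \ref{lem:limit} with $\tilde w_n=W_{\La_n}$. The limit is some $P_h$, and since $z_n\in\K^j_\pm$ we get $W^{p/2}Y\in\K^j_\pm$ with $0\ne Y\in\cH_h$ and $h\ge1$. This function is not radial, so by \eqref{sign} it is not orthogonal to $\phi$. Harmonics of different degrees are orthogonal, and therefore $h=j$.
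\end{proof}

\appendix
\section{}\label{se:A}

The maximum principle used above is the following. Let $\La>0$ and let $\Omega\subset\M$ be open. If $v\in H^1$ is continuous, $v\ge0$ on $\partial\Omega$ and $(-\Delta+\La)v\ge0$ weakly in $\Omega$, then $v\ge0$ in $\Omega$. It is proved by testing with $\min\{v,0\}\mathbf 1_\Omega$.

\begin{lemma}\label{lem:A}
Let $\beta>0$, $\La>\beta^2$ and $f\in E_\beta$. Then $R_\La f\in E_\beta\cap H^1$ and
\[
\|R_\La f\|_\beta\le\frac{\|f\|_\beta}{\La-\beta^2},\qquad|\nabla R_\La f|\le C\|f\|_\beta\,e^{-\beta|t|}.
\]
The operator $R_\La:E_\beta\to E_\beta\cap H^1$ is norm continuous in $\La$, and $R_\La:E_\beta\to E_{\beta'}$ is compact for $0<\beta'<\beta$.
\end{lemma}

\begin{proof}
Since $f\in L^2(\M)$, the function $v=R_\La f\in H^1$ is well defined. It is even in $t$ by uniqueness and of class $C^1$ by elliptic regularity. The barrier $e^{-\beta|t|}\in H^1$ satisfies $(-\Delta+\La)e^{-\beta|t|}\ge(\La-\beta^2)e^{-\beta|t|}$ weakly, and the maximum principle gives the first estimate. The second follows from interior gradient estimates on slabs $\{|t-t_0|<1\}$. Continuity in $\La$ follows from $R_\La-R_{\La'}=(\La'-\La)R_\La R_{\La'}$. For compactness, the Arzel\`a-Ascoli theorem applies on $\{|t|\le t_0\}$, while $e^{\beta'|t|}|v|\le C\|f\|_\beta\,e^{-(\beta-\beta')t_0}$ outside this set.
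\end{proof}

\end{document}
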